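# Uniform bulk asymptotics of the periodic Schur process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin found the bulk limit of the periodic Schur process as $t\to1$ when the period and the specializations are fixed and satisfy a self-adjointness condition and a decay condition. We find it for all Schur positive specializations, without either condition. The error in the bulk is $O(1-t)$, with a constant independent of the period and of the specializations. The convergence remains uniform outside the bulk, where the error for the density is $O(\sqrt{1-t})$. Both rates are optimal.

**Contents.** Introduction. 1. The symbol and the limit kernel. 2. Correlation kernel. 3. Contours of integration. 4. Bulk scaling limit. 5. Density of a Schur measure. 6. Outside the bulk. References.

## Introduction

The scope of this paper can be explained with three functions of a complex variable:
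$$e^{\vartheta(\zeta+1/\zeta)},\qquad (1-\zeta)^{-l}(1-1/\zeta)^{-d},\qquad \frac{1+\beta/\zeta}{1-\alpha\zeta}.$$
Each is the symbol, in a sense defined below, of a periodic Schur process with a parameter $t\in(0,1)$. The first gives a deformation of the Plancherel measure. It is positive on the unit circle, and the general bulk limit theorem of Borodin [B] rests on this property. The second gives cylindric partitions. For $l\ne d$ it lacks the property, and [B] treats it by a separate argument with dilogarithms. The third gives the weights $t^{|\lambda|}(1+\alpha\beta)^{\#\{\text{distinct parts of }\lambda\}}$, and neither argument applies. We prove one limit theorem for these and all other positive processes, in which the symbol may vary arbitrarily as $t\to1$.

The *periodic Schur process* with period $N$ and specializations $a[k],b[k]$ gives a sequence of partitions with $\lambda^{(0)}=\lambda^{(N)}$ a probability proportional to
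$$t^{|\lambda^{(0)}|}\prod_{k=1}^N s_{\lambda^{(k-1)}/\mu^{(k)}}(a[k])\,s_{\lambda^{(k)}/\mu^{(k)}}(b[k]).$$
Let $\mathbb Z'=\mathbb Z+\frac12$. For distinct points $(\tau_j,x_j)\in\{1,\dots,N\}\times\mathbb Z'$, the correlation function $\rho_n$ is the probability that $x_j\in\{\lambda^{(\tau_j)}_i-i+\frac12\}_{i\ge1}$ for $j=1,\dots,n$. Translating the configuration by an independent integer $m$, with weights proportional to $z^mt^{m^2/2}$, gives the *shift-mixed* process. Its correlation functions are denoted $\rho_n^{\rm shift}$.

We call the process *positive* if the sum of its weights is finite and every specialization $\mathfrak s=a[k],b[k]$ is Schur positive, that is,
$$H(\mathfrak s;\zeta):=\sum_m h_m(\mathfrak s)\zeta^m=e^{\vartheta\zeta}\prod_i\frac{1+\beta_i\zeta}{1-\alpha_i\zeta}$$
with nonnegative summable parameters. We assume that some $a[k]$ and some $b[l]$ are nontrivial. Otherwise all the partitions coincide and have weights $t^{|\lambda|}$.

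The bulk limit theorem of [B] (Theorem B, or 3.1) keeps $N$ and the specializations fixed. It assumes that their power sums decay exponentially and that $\sum_kp_m(a[k])=\sum_k\overline{p_m(b[k])}$ for all $m$, and it gives no rate. Betea and Bouttier [BB] rederived it for the first symbol above. Edge limits for special cases were obtained in [BB], [BO], [DSYZ], and global fluctuations in [ARV]. We know of no extension of the bulk theorem itself.

To state our results, write $t=e^{-r}$, fix any numbers $q_1,\dots,q_N\in[t,1]$, and set
$$\Phi_\tau(\zeta)=\prod_{k=1}^\tau H\bigl(a[k];(q_k\zeta)^{-1}\bigr)H(b[k];q_k\zeta),\qquad \Phi=\Phi_N .$$
One may take $q_k\equiv1$; the freedom is useful for cylindric partitions. We call $\Phi$ the *symbol*. Off the real axis let $g=\ln\Phi$ be the sum of the exponents and of the principal logarithms of the linear factors. The closure $\Gamma$ of $\{\Im g=0\}$ is a closed curve that meets every ray from the origin once (Lemma 1.1). Define
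$$\mathcal K^{(z,\gamma)}_{\sigma,\tau}(d)=\frac1{2\pi i}\oint_\Gamma\frac{\Phi_\sigma(\zeta)}{\Phi_\tau(\zeta)}\left(\frac{z\Phi(\zeta)}{e^\gamma+z\Phi(\zeta)}-\mathbf 1_{\sigma>\tau}\right)\frac{d\zeta}{\zeta^{d+1}},\qquad \varrho(\gamma)=\mathcal K^{(1,\gamma)}_{\tau,\tau}(0).$$

**Theorem A.** *For every $n,D$ and $\varepsilon>0$ there is $C=C(n,D,\varepsilon)$ with the following property. Take any positive periodic Schur process with $r\le1/C$ and any distinct points $(\tau_i,x_i)$ with $|x_i-x_1|\le D$. Put $\gamma=rx_1$.*

*(i) If $|\arg z|\le\pi-\varepsilon$ and $\varepsilon\le\varrho(\gamma-\ln|z|)\le1-\varepsilon$, then*
$$\Bigl|\rho^{\rm shift}_n(\tau_1,x_1;\dots;\tau_n,x_n)-\det\bigl[\mathcal K^{(z,\gamma)}_{\tau_i,\tau_j}(x_i-x_j)\bigr]_{i,j=1}^n\Bigr|\le Cr .$$

*(ii) If $\varepsilon\le\varrho(\gamma)\le1-\varepsilon$, the same bound holds for $\rho_n$, with $z=1$ in the kernel.*

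The condition on $\varrho$ says that the points lie in the bulk. It is needed only for the rate.

**Theorem B.** *(i) There is an absolute constant $C$ such that $|\rho_1(\tau,x)-\varrho(rx)|\le C\sqrt r$ for every positive process and all $\tau,x$.*

*(ii) For fixed $n$ and $D$,*
$$\lim_{t\to1}\ \sup\ \Bigl|\rho_n(\tau_1,x_1;\dots;\tau_n,x_n)-\det\bigl[\mathcal K^{(1,rx_1)}_{\tau_i,\tau_j}(x_i-x_j)\bigr]_{i,j=1}^n\Bigr|=0,$$
*where the supremum is over all positive processes with parameter $t$ and all distinct points with $|x_i-x_1|\le D$.*

*Both statements also hold for $\rho_n^{\rm shift}$ and $\mathcal K^{(z,\gamma)}$, uniformly in $z>0$.*

**Comments.** 1. For fixed specializations, $0<\varrho(\gamma)<1$ for all $\gamma$, so Theorem A gives the limit at every $\gamma$. Under Borodin's conditions and with $q_k\equiv1$, $\Gamma$ is the unit circle and $\mathcal K$ is his kernel.

2. Neither $r$ in Theorem A nor $\sqrt r$ in Theorem B(i) can be improved, see Example 6.2.

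3. We obtain no rate outside the bulk for $n\ge2$. We also do not treat the complex specializations allowed in [B].

For cylindric partitions with weights $s^{\rm norm}$ one has $t=s^N$. At step $k$ either $a[k]$ is the single variable $s^k$ or $b[k]$ is the single variable $s^{-k}$, and the other specialization is trivial [B, §5]. Let $d_\tau$ and $l_\tau$ count the steps of these two kinds up to time $\tau$. The choice $q_k=s^k$ gives the following.

**Corollary 1.** *For cylindric partitions with any period and any profile with $d_N,l_N\ge1$, Theorems A and B hold with $r=N|\ln s|$ and $\Phi_\tau=(1-\zeta)^{-l_\tau}(1-1/\zeta)^{-d_\tau}$.*

Thus the regimes of finite and slowly growing period in [B, §6] are covered by one estimate, and the slope may tend to $0$ or $\infty$.

We start from Borodin's determinantal formula, and we remove the shift by his Gaussian averaging. The modular form of the propagator is used in [B] and [BB]. Extracting a bulk kernel from residues at crossing contours goes back to [OR]. The curve $\Gamma$ generalizes the curve of [B, §6], and curves on which a symbol is real also occur for Toeplitz matrices [SS]. The uniformity comes from one observation: the derivative in $\ln\zeta$ of every summand of $g$ has positive imaginary part in the upper half-plane. Sections 1–4 prove Theorem A, and Sections 5–6 prove Theorem B.

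## 1. The symbol and the limit kernel

Write $\zeta=e^u$, $u=\xi+i\theta$, and regard functions of $\zeta$ as functions of $u$. In the strip $\mathbb S=\{0<\theta<\pi\}$, the function $g$ is a sum of nonzero *terms* $\psi$. The *$b$-terms* have the form
$$-\ln(1-\alpha e^u),\qquad \ln(1+\beta e^u),\qquad \vartheta e^u,$$
with the $q_k$ absorbed into the parameters. The *$a$-terms* have $e^{-u}$ in place of $e^u$. The *size* $\lambda$ of a term is its parameter times $e^{\pm\xi}$. Its *weight* $m$ is $\min(1,\lambda)$ for the logarithmic terms and $\lambda$ for the others.

By [B, Proposition 1.1 and Remark 1.3], the partition function contains the factor $\sum_\nu t^{|\nu|\mathbf 1_{k\le l}}s_\nu(a[k])s_\nu(b[l])$. Its finiteness forces
$$t^{\mathbf 1_{k\le l}}\alpha\alpha'<1,\qquad t^{\mathbf 1_{k\le l}}\beta\beta'<1\tag{1.1}$$
for the parameters of $a[k]$ and $b[l]$. Hence an $a$-term and a $b$-term that are both of type $\alpha$, or both of type $\beta$, have sizes with
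$$\lambda\lambda'<e^{2r}.\tag{1.2}$$

In $\mathbb S$ every term has $\Im\psi'>0$. So $\Im\psi$ increases in $\xi$ and $\Re\psi$ decreases in $\theta$. Moreover $\Im\psi>0$ for $b$-terms and $\Im\psi<0$ for $a$-terms. Let $A$ and $B$ be the sums of $|\Im\psi|$ over the $a$-terms and the $b$-terms, so that $\Im g=B-A$. The Schwarz–Pick lemma and elementary geometry give
$$|\psi'|\le\frac{|\Im\psi|}{\sin\theta},\qquad|\psi''|\le\frac{\Im\psi'}{\sin\theta},\qquad \tfrac12m\sin\theta\le|\Im\psi|\le\pi m.\tag{1.3}$$
Integrating $g'$ along a segment gives
$$\Im\frac{g(u)-g(u')}{u-u'}>0.\tag{1.4}$$
Thus $g$ is injective. On a level set of $\Im g$, the function $\Re g$ decreases with $\theta$. On a level set of $\Re g$, the function $\Im g$ increases with $\xi$.

**Lemma 1.1.** *(i) $\Gamma$ is a piecewise smooth closed curve meeting each ray from $0$ once, and $\Phi\in[0,\infty]$ on it.*

*(ii) $g(\mathbb S)$ contains the strip $0<\Im w<\pi$.*

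*(iii) In $\mathbb C\setminus\{0\}$ the integrand of $\mathcal K$ has poles only where $z\Phi=-e^\gamma$. If $0<\eta<\pi-|\arg z|$ and $g(u_*)=\gamma-\ln|z|+i\eta$, then $\Gamma$ may be replaced by the circle $\xi=\Re u_*$.*

*Proof.* (i) As $\xi\to+\infty$, the ratio $B/\sin\theta$ stays bounded below and $A/\sin\theta\to0$, uniformly in $\theta$. As $\xi\to-\infty$ the roles are reversed. So $\Im g$ has exactly one zero $\xi(\theta)$ for each $\theta$, and $\xi(\theta)$ is bounded. The real locus of the meromorphic function $\Phi$ is locally a finite union of analytic arcs, so this graph extends to $\theta=0,\pi$.

(ii) The image is open and meets the strip. It suffices to show that every finite cluster value of $g$ at the boundary of $\mathbb S$ has imaginary part in $\pi\mathbb Z$. This is clear at finite boundary points.

By symmetry it remains to consider $\xi\to+\infty$ with $\theta\le\pi/2$. The sum of the $a$-terms tends to $0$. If the $b$-terms are logarithmic and finite in number, then $\Phi$ tends to a real limit or to $\infty$. If infinitely many are of type $\alpha$, then $B\to\infty$, since each one of size above $1$ contributes at least $\pi/4$. In the remaining case those of type $\alpha$ contribute $O(\xi)$. The others lie in the first quadrant and the sum of their moduli grows faster than $\xi$, so $g\to\infty$.

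(iii) Up to a constant and a power of $\zeta$, the integrand is a subproduct of $\Phi$ divided by $e^\gamma+z\Phi$. This gives the first claim. At a pole $u$ in the closed strip we have $\Re g(u)=\Re g(u_*)$ and $|\Im g(u)|>\eta$. By (1.4), $\Re(u-u_*)$ has the sign of $\Im g(u)$. So the pole lies on the same side of both contours. The lower half-plane is symmetric. ∎

Let $\Theta(\gamma)$ be the measure of the set of $\theta\in(0,\pi)$ for which $g>\gamma$ at the corresponding point of $\Gamma$. This function is nonincreasing, and $\Theta(g(u))=\Im u$ when $g(u)$ is real. Put $f(s)=z/(e^s+z)$. The symmetry of $\Gamma$ gives
$$\mathcal K^{(z,\gamma)}_{\tau,\tau}(0)=\frac1\pi\int_0^\pi f(\gamma-g|_\Gamma)\,d\theta=-\frac1\pi\int_{\mathbb R} f'(s)\,\Theta(\gamma-s)\,ds.\tag{1.5}$$
In particular $0<\varrho<1$ and $|\varrho'|\le1$.

The next lemma limits the cancellation between terms.

**Lemma 1.2.** *If $\sin\theta\ge2r$, then $A+B\le C(|g'|+|\Im g|)$ with an absolute constant $C$.*

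*Proof.* It suffices to show $\min(A,B)\le C|g'|$. Call a logarithmic term large if $\lambda>1+\sin\theta$.

Consider $\psi=-\ln(1-y)$ with $y=\lambda e^{i\theta}$, so that $\Im\psi'=\lambda\sin\theta/|1-y|^2$. If $\psi$ is not large, then $\Im\psi\le3\pi/4$ and $\sin\Im\psi=|1-y|\,\Im\psi'$. Hence $|\Im\psi|\le C\,\Im\psi'$, and $|\psi'|\le C\,\Im\psi'/\sin\theta$ by (1.3). These two bounds also hold for the terms of type $\vartheta$. If $\psi$ is large, then $|\psi'+1|\le2\,\Im\psi'/\sin\theta$.

The other logarithmic terms follow by reflection. A large term has $\psi'$ close to $-1$ in this sense if it is a $b$-term of type $\alpha$ or an $a$-term of type $\beta$, and close to $+1$ otherwise. Also $|\Im\psi|\le\pi-\theta$ for type $\alpha$, and $|\Im\psi|\le\theta$ for type $\beta$.

If one of the two families has no large terms, then $\min(A,B)\le C\,\Im g'$. Otherwise, by (1.2), the large terms are of type $\alpha$ in one family and of type $\beta$ in the other. They therefore all have the same sign $\pm1$, and their number $\nu$ satisfies $\nu\sin\theta\le C|g'|$. Then $\min(A,B)\le C\,\Im g'+\nu\min(\theta,\pi-\theta)\le C|g'|$. ∎

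## 2. Correlation kernel

Set
$$F_\tau(\zeta)=\prod_{m\ge0}\prod_{k=1}^N\frac{H(b[k];t^{m+\mathbf 1_{k>\tau}}\zeta)}{H(a[k];t^{m+\mathbf 1_{k\le\tau}}/\zeta)}.$$
For some real $\epsilon_\psi$ with $|\epsilon_\psi|\le2r$,
$$\ln F_\tau(u)=\sum_{m\ge0}\Bigl(\sum_{b\text{-terms}}\psi(u+\epsilon_\psi-mr)-\sum_{a\text{-terms}}\psi(u+\epsilon_\psi+mr)\Bigr).\tag{2.1}$$
For a $b$-term, $r\sum_m\psi'(u-mr)$ differs from $\psi(u)$ by at most $r\int_0^\infty|\psi''(u-s)|\,ds\le r\,\Im\psi(u)/\sin\theta$. The $a$-terms are similar, and (1.3) controls the shifts $\epsilon_\psi$. Hence, with an absolute constant,
$$|r(\ln F_\tau)'-g|\le\frac{Cr(A+B)}{\sin\theta}\qquad(\sin\theta\ge r).\tag{2.2}$$

Fix $(\sigma,x)$ and $(\tau,y)$. Let $\varphi=\arg z\in(-\pi,\pi)$, $\omega=-e^{i\varphi}$ and $k_+=\mathbf 1_{\sigma\le\tau}$. Define
$$E(u,v)=\frac{F_\sigma(u)}{F_\tau(v)}\,e^{-xu+yv}|z|^{(u-v)/r},\qquad \kappa(w)=|z|^{-w/r}\sum_{m\in\mathbb Z'}\bigl(f(rm)-\mathbf 1_{\sigma>\tau}\bigr)e^{mw}.$$
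The series converges for $k_+-1<\Re w/r<k_+$. Poisson summation continues it to the whole plane:
$$\kappa(w)=\sum_{j\in\mathbb Z}(-1)^j|z|^{2\pi ij/r}\kappa_0(w+2\pi ij),\qquad\kappa_0(w)=\frac{\pi e^{i\varphi w/r}}{r\sin(\pi w/r)}.\tag{2.3}$$
Its residue at $kr$ is $\omega^k$. The product $E(u,v)\kappa(u-v)$ is $2\pi i$-periodic in each variable.

Put $E_k(v)=E(v+kr,v)$. For $k\ge k_+$, the function $\Phi^k\Phi_\sigma/\Phi_\tau$ is a product of factors $e^\psi$. The definition of $F_\tau$ shows that $F_\sigma(v+kr)/F_\tau(v)$ is the same product, with the argument of each factor translated by a real number $O((1+|k|)r)$. For $k<k_+$ the same holds for the reciprocals. So $E_k$ is holomorphic in $0<\theta<2\pi$ for $k\ge k_+$, and in $|\theta|<\pi$ for $k<k_+$. Define
$$P_k(v)=-\frac1{2\pi i}\int_v^{\bar v+2\pi i}E_k\quad(k\ge k_+),\qquad P_k(v)=\frac1{2\pi i}\int_{\bar v}^vE_k\quad(k<k_+).\tag{2.4}$$

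A path $U$ crossing $\mathbb S$ from $\theta=0$ to $\theta=\pi$ forms, with its mirror image, a loop on $\mathbb C/2\pi i\mathbb Z$. We write $\oint_U$ for the integral over this loop. Let $\iota$ be its winding function, equal to $0$ far to the left and to $1$ far to the right.

Call $U$ *admissible* if it starts to the left of all poles of $F_\sigma$ on $\theta=0$ and ends to the right of all its poles on $\theta=\pi$. Call a second path $V$ *admissible* if it starts to the right of all zeros of $F_\tau$ on $\theta=0$ and ends to the left of all its zeros on $\theta=\pi$.

**Proposition 2.1.** *For a positive process, $\rho_n^{\rm shift}=\det[K(\tau_i,x_i;\tau_j,x_j)]$. For any admissible $U,V$ we have $K(\sigma,x;\tau,y)=\frac1{2\pi i}\oint_VI(v)\,dv$, where*
$$I(v)=\frac1{2\pi i}\oint_UE(u,v)\kappa(u-v)\,du+\sum_k\omega^k\bigl(\iota(v+kr)-\mathbf 1_{k\ge k_+}\bigr)E_k(v).\tag{2.5}$$
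*The function $I$ does not depend on $U$.*

*Proof.* If all parameters $\alpha_i,\beta_i$ are below $1$, then [B, Theorem 2.2 and Remark 2.3] states the determinantal formula with $K=(2\pi i)^{-2}\oint\oint E\kappa$. The contours are circles near $\xi=0$ with $k_+-1<\Re(u-v)/r<k_+$.

In general, by (1.1), a gap separates the zeros of $F_\tau$ from its poles on each of the lines $\theta=0,\pi$. Let $V_0$ be a segment joining these gaps. Displace it horizontally by an amount that grows linearly from slightly more than $(k_+-1)r$ to slightly less than $k_+r$. The resulting segment $U_0$ is admissible, because $E_{k_+-1}$ is regular on $\theta=0$ and $E_{k_+}$ is regular on $\theta=\pi$.

Multiply all parameters by $\mathsf q\in(0,1]$. The segments stay admissible, and for small $\mathsf q$ they can be deformed to Borodin's circles. Both sides of the determinantal formula are analytic in $\mathsf q\in(0,1)$ and continuous at $1$. So the formula holds with the contours $U_0,V_0$, for which the sum in (2.5) vanishes.

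By the residue theorem, (2.5) does not depend on $U$. Near $\theta=0$, a term with $k\ge k_+$ occurs only when $v+kr$ is to the left of $U$, where $F_\sigma$ is regular. The situation near $\theta=\pi$ is symmetric. Hence $I$ is holomorphic away from the zeros of $F_\tau$, and $V_0$ may be replaced by $V$. ∎

Suppose now that $U,V$ are polygonal, that no side of $U$ is parallel to a side of $V$, and that $U$ starts to the left of $V$ and ends to its right. The $k$th term of (2.5) contributes
$$\omega^k\int_V\bigl(\iota(v+kr)-\mathbf 1_{k\ge k_+}\bigr)\,dP_k(v)\tag{2.6}$$
to $K$. Integration by parts produces no boundary terms. So (2.6) is a sum of terms $\pm\omega^kP_k(v)$ over *crossings*, that is, points $v\in V$ with $v+kr\in U$. The sign is plus when $V+kr$ passes from the right of $U$ to its left.

**Lemma 2.2.** *Let $G=ce^{-dv}\Pi^{\pm1}$, where $c>0$, $d\in\mathbb Z$, and $\Pi$ is a product of real translates of factors $e^\psi$. Define $P$ from $G$ by the first formula in (2.4) for the exponent $+1$, and by the second for $-1$. Then $|P|\le|G|$ in $\mathbb S$. In a region $\sin\theta\ge\delta$, with constants depending only on $\delta$:*

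*(i) $|P|\le C|G|/(1+|G'/G|)$;*

*(ii) $P/|G|$ changes by at most $C\epsilon$ if $v$ and all the translations are changed by at most $\epsilon$.*

*Proof.* By symmetry take the exponent $+1$. Then $|G|$ is nonincreasing in $\theta$, which gives $|P|\le|G|$.

By (1.3), $G'/G$ stays within half of its modulus from its value at $v$, on a disc of radius $c(\delta)$ about $v$. Integrate from $v$ along the radius of this disc in the direction $-\overline{G'/G(v)}$. Along it $\ln|G|$ decreases at rate at least $\frac12|G'/G(v)|$. Using $|P|\le|G|$ at its end gives (i).

By (i), $P/|G|$ has bounded gradient in $v$. To treat the translations, let $\nu(\theta')=\Im(G'/G)(\xi+i\theta')$ and
$$p(\theta')=|G(\xi+i\theta')/G(v)|=\exp\Bigl(-\int_\theta^{\theta'}\nu\Bigr).$$
Move the translations at speed at most $\epsilon$. By (1.3), the logarithm of $G(\xi+i\theta')/|G(v)|$ moves at speed at most $\epsilon\bigl(\nu(\theta)+\int_\theta^{\theta'}\nu/\sin\bigr)$. Multiply by $p(\theta')$ and integrate over $\theta'\in(\theta,\pi)$. The first summand gives $O(\epsilon)$, since $\nu\ge c\nu(\theta)$ on $[\theta,\theta+c]$. By Fubini's theorem and the monotonicity of $p$, the second gives at most
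$$\epsilon\int_\theta^\pi\frac{\pi-\theta'}{\sin\theta'}\,\nu p\,d\theta'\le C\epsilon.\qquad∎$$

## 3. Contours of integration

In §§3–4 we assume the hypotheses of Theorem A(i). All constants depend only on $n,D,\varepsilon$, and $r$ is sufficiently small. Put
$$\eta=\min\Bigl(\frac\varepsilon2,\frac1{4\pi n}\Bigr),\qquad\gamma_*=\gamma-\ln|z|,\qquad g_*=\gamma_*+i\eta .$$
Let $u_*=\xi_*+i\theta_*$ solve $g(u_*)=g_*$, and let $M=|g'(u_*)|$. The shift by $i\eta$ guarantees that this point exists. The decay of $\kappa$ will compensate for it. No upper bound on $M$ is available.

**Lemma 3.1.** *We have $\sin\theta_*\ge c$, $M\ge c$ and $cM\le A(u_*)+B(u_*)\le CM$.*

*Proof.* By (1.5) and $\varrho(\gamma_*)\ge\varepsilon$, the point $u'\in\Gamma$ at height $\pi\varepsilon/2$ has $g(u')\ge\gamma_*-\ln(2/\varepsilon)$. The function $\Im g^{-1}(w)$ is positive and harmonic in $0<\Im w<\pi$, and it decreases in $\Re w$. So its boundary values on $(-\infty,g(u'))$ are at least $\pi\varepsilon/2$. The harmonic measure of this half-line from $g_*$ is at least $c$, so $\theta_*\ge c$. Similarly $\pi-\theta_*\ge c$.

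The gradient estimate for the bounded function $\Im g^{-1}$ gives $1/M\le C/\eta$. The last claim follows from (1.3) and Lemma 1.2. ∎

By (1.3), $\sum|\psi'|\le CM$ in a disc $\Omega$ of small fixed radius about $u_*$. Put $S_\sigma(u)=\ln F_\sigma(u)-g_*u/r$. By (2.2), in $\Omega$,
$$rS_\sigma'=g-g_*+O(rM),\qquad rS_\sigma''=g'(u_*)+O\bigl(M(|u-u_*|+r)\bigr).\tag{3.1}$$
Hence $S_\sigma$ has a unique critical point $u_\sigma=u_*+O(r)$ in $\Omega$. Set $W_\sigma=r\,\Re(S_\sigma-S_\sigma(u_\sigma))$.

Define unit vectors by $g'(u_*)\mathbf u^2=Me^{5\pi i/4}$, $\Im\mathbf u>0$, and $\mathbf v=e^{\pi i/4}\mathbf u$. Since $0<\arg g'(u_*)<\pi$, both $\mathbf e=\mathbf u$ and $\mathbf e=\mathbf v$ satisfy
$$\Im\mathbf e\ge\sin\tfrac\pi8,\qquad\Re\bigl(g'(u_*)\mathbf e\bigr)\le-M\sin\tfrac\pi8.\tag{3.2}$$
For a small constant $\delta$, the *central segments* are $u_\sigma+[-\delta,\delta]\mathbf u$ and $u_\tau+[-\delta,\delta]\mathbf v$. On them $W_\sigma\le-cM|u-u_\sigma|^2$ and $W_\tau\ge cM|v-u_\tau|^2$, respectively.

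**Proposition 3.2.** *The central segments extend to admissible polygonal paths $U$ and $V$, with sides parallel to $\mathbf u,i\mathbf u$ and to $\mathbf v,i\mathbf v$ respectively, such that:*

*(a) both paths lie in $\theta\le\theta_*-c$ before the central segment and in $\theta\ge\theta_*+c$ after it;*

*(b) $U$ starts to the left of $\xi_*$ and ends to its right, and $V$ does the opposite;*

*(c) the sides have length at most $1$, and $O(R)$ of them meet $|\xi-\xi_*|\le R$ for $R\ge1$;*

*(d) off the central segments, $-W_\sigma$ on $U$ and $W_\tau$ on $V$ are at least $cM(1+|\xi-\xi_*|)$.*

*Proof.* We use two reflections. The first is $u\mapsto-\bar u$, which interchanges $a$ with $b$ and $\eta$ with $-\eta$. The second is $u\mapsto\bar u+i\pi$, which interchanges the types $\alpha$ and $\beta$. Both preserve (1.2), the form (2.1) and the bounds of Lemma 3.1. Both change the sign of $W_\sigma$ and interchange the roles of $\mathbf u$ and $\mathbf v$.

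So it suffices to construct the lower part of $U$, using only $|\eta|\le1$. We construct it downwards, as a curve with length $O(R)$ in $|\xi-\xi_*|\le R$, such that (d) holds in its $h/2$-neighborhood for a small constant $h$. A staircase approximation, stopped at $\theta=0$, is then the required path.

*Step 1: a smooth approximation.* We work in $\xi\le\xi_*+1$. Let $\mathcal A(\xi)$ and $\mathcal B(\xi)$ be the total weights of the $a$-terms and the $b$-terms. By (1.3) and Lemma 3.1,
$$\mathcal B\le CM,\qquad\mathcal A(\xi_*)\le CM,\qquad M\le C(\mathcal A(\xi_*)+1),\qquad0\le-\mathcal A'\le\mathcal A .$$
Put $J(\xi)=\int_\xi^{\xi_*}(\mathcal A+M)$ for $\xi\le\xi_*$, and $J=0$ otherwise. Let $\xi_0$ be the minimum of $-\ln\alpha$ over the $b$-terms of type $\alpha$, with $\xi_0=\infty$ if there are none. The poles of $F_\sigma$ on $\theta=0$ lie in $\xi\ge\xi_0-2r$.

Set $W(u)=\Re\int_{u_*}^u(g-g_*)$. Then
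$$\partial_\theta W=\eta+A-B\ge-CM.\tag{3.3}$$
For fixed $h$ and small $r$ we also have
$$|W_\sigma-W|\le C_hr(M+J)\quad(\sin\theta\ge h/4),\qquad\partial_\theta W_\sigma\ge-CM\quad(\xi\le\xi_0-h,\ \theta\le\tfrac\pi2).\tag{3.4}$$
The first bound follows by integrating (2.2). In the second, the $a$-terms of (2.1) contribute positively. For the $b$-terms, $\partial_\xi\ln\Im\psi'=O(1/h)$ in this region, so $r\sum_m\Im\psi'(u+\epsilon_\psi-mr)\le2\,\Im\psi(u)$. In particular the last constant $C$ does not depend on $h$.

*Step 2: far to the left.* Suppose $\xi_0<\xi_*-1$. We claim that
$$\Re g-\gamma_*\ge cJ(\xi)-CM\qquad\text{for }\ \xi_0-\tfrac1{20}\le\xi\le\xi_*,\quad\tfrac1{16}\theta_*\le\theta\le\tfrac3{16}\theta_*.\tag{3.5}$$
The left side is $O(M)$ at $\xi=\xi_*$. We estimate its increment from $\xi_*$ to $\xi$.

By (1.2), the $a$-terms of type $\alpha$ have size at most $1.1$ here, and $\cos\theta\ge0.83$. So $cm\le\Re\psi\le Cm$ for them, and likewise for type $\vartheta$. For both types $\int_\xi^{\xi_*}m\le Cm(\xi)$. The $a$-terms of type $\beta$ satisfy $-\partial_\xi\Re\psi\ge cm$. Thus the $a$-terms contribute at least $c\int_\xi^{\xi_*}\mathcal A-CM$.

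For the $b$-terms of types $\alpha,\beta,\vartheta$, the real part $\Re\psi$ equals $-\ln_+\lambda$, $\ln_+\lambda$, $0$ respectively, up to $O(m)$. So they contribute at least $(\xi_*-\xi)-\int_\xi^{\xi_*}\nu-CM$. Here $\nu(\xi')\le CM$ counts the $b$-terms of type $\beta$ whose size at $\xi'$ exceeds $1$.

Suppose $\nu(\xi')>0$. By (1.2), all logarithmic $a$-terms then have size at most $2$ at $\xi'$, so $\mathcal A(\xi')\ge\frac12e^{\xi_*-\xi'}\mathcal A(\xi_*)$. Also, at $u_*$ there are $b$-terms of both types with size above $1$, so $B(u_*)\ge\frac{\pi-\theta_*}2+\frac{\theta_*}2=\frac\pi2$. Since $A(u_*)\ge B(u_*)-1$, Lemma 3.1 gives $\mathcal A(\xi_*)\ge cM$. Therefore $\nu(\xi')\le Ce^{\xi'-\xi_*}\mathcal A(\xi')$. So $\int\nu$ is absorbed by half the contribution of the $a$-terms, up to $CM$. As $\mathcal A+1\ge cM$, this proves (3.5).

Integrating (3.5) gives $W\le CM(1+\xi_*-\xi)-c\int_\xi^{\xi_*}J$. For $\xi\le\xi_*-2$ the last integral is at least $\frac12M(\xi_*-\xi)^2$, and also at least $J(\xi+1)\ge cJ(\xi)$. Hence, in the region of (3.5),
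$$W\le-cJ(\xi)\le-cM(\xi_*-\xi)\qquad\text{if }\xi\le\xi_*-C.\tag{3.6}$$

*Step 3: steepest descent.* Write $g-g_*=p_1+ip_2$. The descending gradient flow of $W$ is $\dot\xi=-p_1$, $\dot\theta=p_2$. One separatrix leaves $u_*$ in the direction $-e^{-\pi i/8}\mathbf u$, which lies in the open third quadrant. On it $p_1>0$ and $p_2<0$ initially. These signs persist, because $\dot p_1=-p_2\Im g'$ when $p_1=0$, and $\dot p_2=-p_1\Im g'$ when $p_2=0$. So the separatrix moves monotonically left and down.

By injectivity, $|g-g_*|\ge cM$ when $|u-u_*|\ge\delta$. Hence $W\le-cM|u-u_*|$ on that part of the separatrix. Its first point is joined to $u_*-\delta\mathbf u$ by a circular arc in $\theta\le\theta_*$ on which $W\le-cM$.

The separatrix either goes to $\xi=-\infty$ or ends on $\theta=0$. In the second case its endpoint is at most $\xi_0+2r$. Indeed, near a real point further right we have $A\to0$ by (1.2) and $B\ge\pi-o(1)$, which contradicts $p_2<0$.

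*Step 4: the path.* Fix a large constant $L$. Follow the arc and the separatrix until $\theta=0$ or $\xi=\xi_*-L$. In the second case continue vertically: to $\theta=0$ if $\xi_0\ge\xi_*-L$, and to $\theta=\theta_*/8$ otherwise. At the upper end of this vertical segment $W\le-cML$, by Step 3 or (3.6). By (3.3), $W\le-cML/2$ all along it.

So $W\le-cM$ on the curve constructed so far. For $|\xi-\xi_*|\le L+1$, (1.3) gives $|\partial_\theta W|\le C_LM$ and $|\partial_\xi W|\le C_LM\ln(2/\sin\theta)$. For small $h$ the bound $W\le-cM$ therefore persists, with a smaller $c$, within distance $10h$ of the curve. Truncate the heights of its points to the interval $[h,\theta_*-h]$.

If the curve had reached $\theta=0$, continue it by $3h$ to the left and then straight down. Otherwise continue it horizontally to $\xi_0-\frac1{40}$ and then straight down. Before the final descent, (d) holds in the $h/2$-neighborhood by (3.6) and the first bound of (3.4). By the second bound, the descent increases $W_\sigma$ by at most $CMh$ in the first case. In the second case it increases $W_\sigma$ by at most $CM$, starting from a value below $-cML$. Both losses are negligible. The endpoint lies to the left of $\xi_*$ and of $\xi_0-h$, as required. ∎

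## 4. Bulk scaling limit

Let $(\sigma,x)$ and $(\tau,y)$ be two of the given points. Put
$$E^0(v,s)=\frac{\Phi_\sigma(v)}{\Phi_\tau(v)}\,e^{s(g(v)-\gamma_*)-(x-y)v},\qquad E^0_k=E^0(\cdot,k),$$
and define $P_k^0$ from $E^0_k$ by (2.4). Write $\mathcal K=\mathcal K^{(z,\gamma)}_{\sigma,\tau}(x-y)=\frac1{2\pi i}\oint_\Gamma I^0(v)\,dv$.

From now on we divide $E,E_k,P_k,I,K$ by
$$\exp\bigl(\Re S_\sigma(u_\sigma)-\Re S_\tau(u_\tau)-(x-y)\xi_*\bigr),$$
and we divide $E^0,E_k^0,P_k^0,I^0,\mathcal K$ by $|\Phi_\sigma(u_*)/\Phi_\tau(u_*)|\,e^{-(x-y)\xi_*}$. These conjugations do not change the determinants. Now $|E_k^0(u_*)|=1$, and for $u,v\in\mathbb S$,
$$\ln|E(u,v)|=\frac{W_\sigma(u)-W_\tau(v)-\eta\,\Im(u-v)}r+O\bigl(|\Re u-\xi_*|+|\Re v-\xi_*|\bigr).\tag{4.1}$$

**Lemma 4.1.** *Let $|k|\le r^{-1/2}$ and $\epsilon=(1+|k|)r$. If $v,v'\in\Omega$ and $v-v'=O(\epsilon)$, then*
$$|P_k(v)-P^0_k(v')|\le C\epsilon\max\bigl(|E_k(v)|,|E_k^0(v')|\bigr).$$

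*Proof.* Let $\mu=1+|(\ln E_k)'(u_*)|$. By (1.3), throughout $\Omega$ the quantity $1+|(\ln E_k)'|$ is comparable to $\mu$, and $(\ln E_k)'-(\ln E^0_k)'=O(\epsilon\mu)$.

Put $\Delta(v)=S_\sigma(v+kr)-S_\tau(v)$, so that $\Delta'=O(\mu)$. By (3.1), for $0\le\ell\le1$ the function $S_\tau+\ell\Delta$ has a simple critical point $u(\ell)=u_*+O(\epsilon)$. Differentiating the critical value in $\ell$ gives
$$S_\sigma(u_\sigma)-S_\tau(u_\tau)=\int_0^1\Delta(u(\ell))\,d\ell=\Delta(u_*)+O(\epsilon\mu).$$
So $\ln|E_k(u_*)|=O(\epsilon\mu)$, and therefore $\ln|E_k(v)|-\ln|E^0_k(v')|=O(\epsilon\mu)$. Now write
$$P_k-P_k^0=\frac{P_k}{|E_k|}\bigl(|E_k|-|E_k^0|\bigr)+|E_k^0|\Bigl(\frac{P_k}{|E_k|}-\frac{P_k^0}{|E_k^0|}\Bigr),$$
and apply parts (i) and (ii) of Lemma 2.2 to the two summands. ∎

*Proof of Theorem A(i).* We show that $\mathcal K=O(1)$ and $K-\mathcal K=O(r)$. Fix small constants $c_0\ll c_1\ll c_2\ll1$.

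*Step 1: the limit kernel.* Let $v_\pm=u_*\pm c_1\mathbf v/M$ if $rM\ge c_0$, and $v_\pm=u_\tau\pm c_1\mathbf v/M$ if $rM<c_0$. Start from the circle of Lemma 1.1(iii). Deform its upper half into the segment $[v_-,v_+]$, continued vertically at both ends, and deform the lower half symmetrically.

No pole is crossed. Near $u_*$ we have $|\Im g|<\varepsilon$. By (3.2) and monotonicity in $\theta$, we have $\Re g<\gamma_*$ above $[u_*,v_+]$ and $\Re g>\gamma_*$ below $[v_-,u_*]$. Expanding $I^0$ in a geometric series on the vertical parts gives
$$\mathcal K=\frac1{2\pi i}\Bigl(\int_{v_-}^{v_+}+\int_{\bar v_+}^{\bar v_-}\Bigr)I^0\,dv+\sum_{k\ge k_+}\omega^kP^0_k(v_+)+\sum_{k<k_+}\omega^kP^0_k(v_-).\tag{4.2}$$
Here $I^0=O(1)$ on the segments, and $|E^0_k(v_\pm)|\le Ce^{-c|k|}$ in the sums. So $\mathcal K$ is bounded, and so are its first two derivatives in $\varphi$.

*Step 2: reduction to the central segments.* Use the paths of Proposition 3.2. Let $\|\Im w\|$ be the distance from $\Im w$ to $2\pi\mathbb Z$. By (2.3),
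$$|\kappa(w)|\,e^{\eta\|\Im w\|/r}\le C\Bigl(\frac1r+\frac1{\operatorname{dist}(w,r\mathbb Z+2\pi i\mathbb Z)}\Bigr)e^{-\varepsilon\|\Im w\|/2r}.\tag{4.3}$$
The area integral of the right side over any disc of radius $R\le2$ is $O(R)$. For $u,v\in\mathbb S$, its value at $u-\bar v$ is at most its value at $u-v$. On each pair of sides the map $(u,v)\mapsto u-v$ has Jacobian $1/\sqrt2$, and there are $O(1/r)$ crossings.

By (4.1), Proposition 3.2 and $|P_k|\le|E_k|$, the pairs of sides that are not both central contribute $O(e^{-c/r})$ in total. This covers both their double integrals and their crossings. By (4.3), the same bound holds for a central segment paired with the mirror image of the other.

On the two central segments put $w=u-v-(u_\sigma-u_\tau)$. Then $W_\sigma(u)-W_\tau(v)\le-cM|w|^2$, so
$$\iint_{|w|\ge R}|E\kappa|\,|du|\,|dv|\le C\sqrt{r/M}\;e^{-cMR^2/r}.\tag{4.4}$$
The same holds for the two mirror images. The central segments have at most one crossing $v_k$ for each $k$, and exactly one for $|k|\le c/r$. It has the plus sign, and
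$$v_k=u_*+O((1+|k|)r),\qquad|E_k(v_k)|\le C\exp\bigl(-crM(|k|-C)_+^2\bigr).\tag{4.5}$$

*Step 3: the case $rM\ge c_0$.* By (4.4) with $R=0$, we have $K=\sum\omega^kP_k(v_k)+O(r)$. By (4.5), $|E_k(v_k)|\le Ce^{-c|k|}$. The integrals in (4.2) are $O(1/M)=O(r)$, and $v_\pm=u_*+O(r)$. Compare the sums by Lemma 4.1 for $|k|\le r^{-1/2}$, and bound their tails trivially. This gives $K-\mathcal K=O(r)$.

*Step 4: the case $rM<c_0$.* Now $[v_-,v_+]\subset V$. Keep the integrals of $I$ over this segment and its mirror image, and integrate (2.6) by parts on the rest of $V$. By Proposition 3.2(a), the horizontal line through $v_+$ meets $U$ exactly once, at a distance comparable to $c_1/M$ to the right of $v_+$. For $v_-$ the intersection is to the left. Hence the boundary terms are
$$\sum_{k_+\le k<n_+}\omega^kP_k(v_+)+\sum_{-n_-<k<k_+}\omega^kP_k(v_-),\qquad n_\pm\asymp\frac1{rM}.\tag{4.6}$$
We will use the bounds $\sqrt{r/M}\,e^{-c/(rM)}=O(r)$ and $M^{-1}e^{-c/(rM)}=O(r)$.

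By (3.1) and (3.2), $\pm r\,\Re S_\sigma'\le-c$ on the horizontal segment from $v_\pm$ to $U$. So $|E_k(v_\pm)|\le Ce^{-c|k|}$ in (4.6). By Lemma 4.1, (4.6) differs from the corresponding terms of (4.2) by $O(r)$.

The remaining terms of the sums in (4.2), and the central crossings outside $[v_-,v_+]$, have $|k|\ge cc_1/(rM)$, which is large. For them the logarithmic derivative of $E_k^0$, or of $E_k$, has modulus at least $cM$, by (3.1). By Lemma 2.2(i) and (4.5), each such term is $O(M^{-1}e^{-c|k|})$. Their sum is $O(r)$.

Let $U'=u_\sigma+[-c_2,c_2]\mathbf u/M$. By (4.4), the double integral over the central pairs outside $U'\times[v_-,v_+]$ is $O(r)$.

It remains to evaluate $I(v)$ for $v\in[v_-,v_+]$. In (2.5), replace $U'$ by the two segments joining its ends to $v+(k_+-\frac12)r$. The sum over $k$ then vanishes, and the rest of $U$ has already been estimated.

On the two new segments write $u=v+rs$. There $|\Im s|\ge\frac13|s-k_++\frac12|$ and $rM(1+|s|)\le Cc_2$. By (3.1) and $\sum|\psi'|\le CM$, the logarithms of our two normalizing factors differ by $O(rM)$, and
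$$E(v+rs,v)=E^0(v,s)\exp O\bigl(rM(1+|s|)^2\bigr),\qquad|E^0(v,s)|\le Ce^{\eta|\Im s|+Cc_1|s|}.$$
Also $|r\kappa_0(rs)|\le Ce^{-\varepsilon|\Im s|}$, and replacing $\kappa$ by $\kappa_0$ costs $O(e^{-c/r})$. For small $c_2$ the integrands therefore decay like $e^{-c|s|}$. So we may replace $E$ by $E^0$ and prolong the two segments to infinity, with total error $O(rM)$. The result is
$$\frac1{2\pi i}\int_{\Re s=k_+-1/2}E^0(v,s)\frac{\pi e^{i\varphi s}}{\sin\pi s}\,ds=I^0(v).$$
Here we used the Mellin inversion formula
$$\frac1{2\pi i}\int_{\Re s=k_+-1/2}\frac{\pi Y^s}{\sin\pi s}\,ds=\frac Y{1+Y}-\mathbf 1_{\sigma>\tau},\qquad Y=z\Phi e^{-\gamma},\quad|\arg Y|<\pi .$$
The segment $[v_-,v_+]$ has length $O(1/M)$, so the error integrates to $O(r)$. The mirror segment is handled by conjugating and replacing $z$ by $\bar z$. Comparison with (4.2) completes the proof. ∎

*Proof of Theorem A(ii).* By [B, Proposition 2.1], $\rho_n$ is the constant term in $z$ of $\rho_n^{\rm shift}\sum_mz^mt^{m^2/2}$. By Poisson summation this means
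$$\rho_n=\frac1{\sqrt{2\pi r}}\int_{\mathbb R} e^{-\varphi^2/2r}\,\rho_n^{\rm shift}\big|_{z=e^{i\varphi}}\,d\varphi.\tag{4.7}$$
For $|\varphi|\le1$ apply part (i). The limit determinant has a bounded second derivative in $\varphi$, so this range gives its value at $z=1$, up to $O(r)$.

For the other $\varphi$ we use the same paths $U,V$, which do not depend on $\varphi$. When $|z|=1$, expanding $f(rm)$ in geometric series gives
$$\kappa(w)=\sum_{k\in\mathbb Z}\frac{\omega^k}{2\sinh\frac{w-kr}2}.$$
So $|\kappa|$ has area integral $O(1/r)$ over any disc of radius $2$. By (4.1), $|K|\le Cr^{-1}e^{\pi\eta/r}$, and hence $|\rho_n^{\rm shift}|\le Cr^{-n}e^{1/(4r)}$. The Gaussian mass of $|\varphi|>1$ is at most $2e^{-1/(2r)}$, so this range is negligible. ∎

## 5. Density of a Schur measure

Outside the bulk the saddle point approaches the real axis, and the contours of §3 are not available. We estimate the mean number of particles by a different method. All constants in this section are absolute.

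Let $\rho^F$ be the density of the Schur measure with weights proportional to $s_\lambda(\mathfrak a)s_\lambda(\mathfrak b)$, where $\mathfrak a,\mathfrak b$ are positive and $F=H(\mathfrak b;\zeta)/H(\mathfrak a;1/\zeta)$. By (1.1), each $F_\tau$ defines such a probability measure. For small parameters, Okounkov's formula [O] gives
$$\rho^F(x)=\sum_{l>x}[\zeta^l]F\cdot[\zeta^{-l}]F^{-1}.\tag{5.1}$$

Suppose first that $F$ is rational and that both $\mathfrak a$ and $\mathfrak b$ have parameters of both types. Put
$$X(\zeta)=\frac\zeta F\frac{dF}{d\zeta}=\sum_{\mathfrak b}\Bigl(\frac{\alpha\zeta}{1-\alpha\zeta}+\frac{\beta\zeta}{1+\beta\zeta}\Bigr)+\sum_{\mathfrak a}\Bigl(\frac\alpha{\zeta-\alpha}+\frac\beta{\zeta+\beta}\Bigr).$$
Assume also that, in the upper half-plane $\mathbb H$,
$$\Im X<0\text{ near }0,\qquad\Im X>0\text{ near }\infty.\tag{5.2}$$

We count the roots of $X=x$ for real $x$ in the usual way, cf. [BMRT]. The poles of $X$ cut $\mathbb R\cup\{\infty\}$ into $\deg X$ arcs. Two of these, the positive and negative *gaps*, join a pole from $\mathfrak a$ to a pole from $\mathfrak b$. Every other arc contains an odd number of roots. So exactly one of three things happens: there is one simple root in $\mathbb H$, or a gap contains two roots, or another arc contains three.

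Let $\zeta(x)$ be, respectively, the root in $\mathbb H$, the larger of the two, or the middle one of the three. It depends continuously on $x$. By (5.2) it is never $0$ or $\infty$, because $X$ crosses its level strictly in the overall direction of the arc at those points.

**Proposition 5.1.** *Under these assumptions, for all integers $j<j'$,*
$$\Bigl|\sum_{j<x<j'}\rho^F(x)-\frac1\pi\int_j^{j'}\arg\zeta(x)\,dx\Bigr|\le C.$$

*Proof.* Let $\mathcal N(j)=\sum_{x>j}\rho^F(x)$, interpolated linearly. Let
$$\mathcal N_0(x)=\frac1\pi\Im\bigl(\ln F(\zeta)-x\ln\zeta\bigr)\Big|_{\zeta=\zeta(x)},$$
with the branches on $\mathbb H$ that are real on the positive gap. Then $\mathcal N_0'=-\frac1\pi\arg\zeta(x)$. We must show that $\mathcal N-\mathcal N_0$ is bounded. Let $\mathcal L=\{x:\zeta(x)\in\mathbb H\}$, and first take an integer $j\in\mathcal L$.

*Step 1: a residue formula.* Put $G=\zeta^{-j}F$. Its zeros and poles form four consecutive groups on $\mathbb R\cup\{\infty\}$: the zeros $\mathcal Z_1$ in $[0,\infty)$, the poles $\mathcal P_1$ in $(0,\infty]$, the other zeros $\mathcal Z_2$, and the other poles $\mathcal P_2$. Let $G_1$ be the sum of the principal parts of $G$ at $\mathcal P_1$. Summing (5.1) gives
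$$\mathcal N(j)=\sum_{\mathcal Z_1}\operatorname{Res}\frac{dG_1}G.\tag{5.3}$$
This extends from small parameters by analytic continuation in $\mathsf q$, as in Proposition 2.1.

*Step 2: a global coordinate.* Let $S=\ln G$ on $\mathbb H$ and $S_c=S(\zeta(j))$. By perturbing one parameter we may assume $\Im S_c\notin\pi\mathbb Z$.

On the real line, $\Im S$ is a step function with values in $\pi\mathbb Z$, monotone across each group. So a level set $\{\Im S=y\}$ with $y\notin\pi\mathbb Z$ has at most one end in each group. For $y\ne\Im S_c$ it therefore consists of at most two arcs, and $\Re S$ is strictly monotone on each. By the open mapping theorem, $S$ takes every value at most twice, counting multiplicity. Hence $Z=\sqrt{S-S_c}$ is holomorphic in $\mathbb H$ and at most two-valent.

On each real arc between consecutive zeros or poles of $G$, the number $\Im Z^2$ is a nonzero constant. So $\Re Z$ and $\Im Z$ keep their signs there. At a pole $\Re Z\to\pm\infty$ and $\Im Z\to0$. At a zero $\Im Z\to\pm\infty$ and $\Re Z\to0$. These signs are therefore constant within each group. The four level arcs leaving $\zeta(j)$ end in four different groups. So the signs at $\mathcal P_1$ and $\mathcal P_2$ are opposite, as are those at $\mathcal Z_1$ and $\mathcal Z_2$.

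*Step 3: cutoffs.* Fix a smooth nondecreasing $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi=\chi_0(\pm\Re Z)$ and $\chi^*=\chi_0(\pm\Im Z)$, with the signs chosen so that $\chi=1$ near $\mathcal P_1$ and $\chi^*=1$ near $\mathcal Z_1$. Each vanishes near the other three groups. Extend them by reflection to Lipschitz functions on the sphere.

The $L^2$ norm of a one-form is conformally invariant, and $G=e^{S_c+Z^2}$. Computing in the variable $Z$ gives
$$\|G\,d\chi\|_2\le C|e^{S_c}|,\qquad\|G^{-1}d\chi^*\|_2\le C|e^{-S_c}|.$$
The function $R=\chi G-G_1$ is Lipschitz on the sphere, and $\bar\partial R=G\bar\partial\chi$. Since $\int dR\wedge d\bar R=0$, we have $\|\partial R\|_2=\|\bar\partial R\|_2$. Thus $\|dR\|_2\le C|e^{S_c}|$.

By (5.3) and Stokes' theorem,
$$\mathcal N(j)=-\frac1{2\pi i}\int d\chi^*\wedge\Bigl(d\chi+\chi\frac{dG}G-\frac{dR}G\Bigr).$$
The first summand integrates to zero. The third is $O(1)$ by the Cauchy–Schwarz inequality. With $Y=\Im Z^2$, reflection symmetry and Stokes' theorem turn the second into
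$$\frac1\pi\int_{\mathbb H}dY\wedge\chi\,d\chi^*=\frac1\pi\int_{\mathbb R}Y\chi\,d\chi^*-\frac1\pi\int_{\mathbb H}Y\,d\chi\wedge d\chi^*.$$
The last integral is supported in $|Z|\le3$, so it is $O(1)$.

On each real arc, $Z$ moves along one branch of a hyperbola. So the integral of $\chi\,d\chi^*$ depends only on the endpoints, and it vanishes for arcs inside a group. On three of the four arcs between groups, $\chi$ or $\chi^*$ vanishes identically. On the positive gap $Y=-\Im S_c$, and $\int\chi\,d\chi^*$ lies in $[-1,0]$ and equals $-1$ if $|Y|\ge8$. Hence $\mathcal N(j)=\frac1\pi\Im S_c+O(1)=\mathcal N_0(j)+O(1)$.

*Step 4: other values of $x$.* On each component of $\mathbb R\setminus\mathcal L$, either $\mathcal N_0$ or $\mathcal N_0+x$ is a constant integer. On $\mathcal L$ the slope of $\mathcal N_0$ lies strictly between $-1$ and $0$.

It follows that every component of $\mathcal L$ contains an integer. Indeed, if its two neighbors are of the same kind, its length exceeds $1$. If they are of different kinds, the two corresponding lines meet at an integer abscissa strictly inside it.

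Both $\mathcal N$ and $\mathcal N_0$ are $1$-Lipschitz, so their difference is bounded on the closure of $\mathcal L$. On each complementary component the difference is monotone, and it tends to $0$ at $\pm\infty$. ∎

**Corollary 5.2.** *For a positive periodic Schur process and integers $j<j'$,*
$$\Bigl|\sum_{j<x<j'}\rho^{F_\tau}(x)-\frac1\pi\int_j^{j'}\Theta(rx)\,dx\Bigr|\le C+C\sqrt r\,(j'-j).$$

*Proof.* We may assume that $r$ is small. Approximate $F_\tau$ by rational functions $F^{(m)}$: truncate the lists of parameters, replace $e^{\vartheta\zeta^{\pm1}}$ by $(1+\vartheta\zeta^{\pm1}/m)^m$, and adjoin a parameter $1/m$ of each of the four kinds. The Schur measures converge as $m\to\infty$.

With $p$ running over the parameters, for large $|\zeta|$ we have
$$\frac{|\zeta|^2\,\Im X}{\Im\zeta}\ge\sum_{\mathfrak b}\frac{p|\zeta|^2}{(1+p|\zeta|)^2}-4\sum_{\mathfrak a}p .$$
The first sum increases with $|\zeta|$. Its limit as $m\to\infty$ is unbounded in $|\zeta|$, because $F_\tau$ has infinitely many $b$-parameters or an exponential factor. A symmetric bound holds near $0$. So for large $m$, (5.2) holds, and the nonreal roots $\zeta(x)$ stay in a fixed annulus.

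Let $u=\ln\zeta(x)$, and suppose $\sin\theta\ge C_1\sqrt r$ with a large absolute $C_1$. For large $m$, (2.2) and Lemma 1.2 give
$$|g(u)-rx|\le\frac{Cr}{\sin\theta}\bigl(|g'(u)|+|\Im g(u)|\bigr).$$
Since $|\Im g(u)|\le|g(u)-rx|$, the last summand can be absorbed. By Koebe's one-quarter theorem, $g(u')=rx$ for some $u'$ with $|u'-u|\le Cr/\sin\theta$. Thus
$$|\arg\zeta(x)-\Theta(rx)|\le C\sqrt r .$$
This bound extends to all $x$, because $\arg\zeta(x)$ runs continuously from $\pi$ to $0$ and $\Theta$ is nonincreasing. Apply Proposition 5.1 and let $m\to\infty$. ∎

## 6. Outside the bulk

*Proof of Theorem B(i).* For small parameters, Borodin's formula, (5.1) and summation by parts give
$$\rho_1^{\rm shift}(\tau,x)=\sum_{l\in\mathbb Z}\bigl(f(rl-\tfrac r2)-f(rl+\tfrac r2)\bigr)\rho^{F_\tau}(x-l).\tag{6.1}$$
This extends to all positive processes by continuation in $\mathsf q$. Let $l(s)$ be the integer nearest to $s/r$. By (1.5),
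$$\rho_1^{\rm shift}(\tau,x)-\mathcal K^{(z,rx)}_{\tau,\tau}(0)=-\int f'(s)\Bigl(\rho^{F_\tau}(x-l(s))-\tfrac1\pi\Theta(rx-s)\Bigr)ds .$$
By Corollary 5.2, the primitive of the bracket that vanishes at $\ln|z|$ is $O(r+\sqrt r\,|s-\ln|z||)$. Integration by parts gives the bound $C\sqrt r$ for $|\arg z|\le1$.

For $|z|=1$, (6.1) also gives $|\rho_1^{\rm shift}|\le Cr^{-2}$, and (1.5) has a bounded second derivative in $\varphi$ for $|\varphi|\le1$. The claim for $\rho_1$ now follows from (4.7). ∎

**Lemma 6.1.** *Let $z>0$, let $\bar\varrho=\varrho(\gamma-\ln z)$, and let $\mathcal D$ be the determinant of $\mathcal K^{(z,\gamma)}$ at $n$ distinct points. Then $0\le\mathcal D\le\bar\varrho$ and $1-\mathcal D\le n(1-\bar\varrho)$.*

*Proof.* Suppose first that all the products in (1.2) are below $1$. Then the parameters of the terms define a positive process for every $t\in(0,1)$. The inequalities hold for its correlation functions and pass to the limit by Theorem A.

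If the products are at most $1$, multiply the parameters by $\mathsf q<1$ and let $\mathsf q\to1$. The kernel is continuous in $\mathsf q$, as one sees on the circle of Lemma 1.1(iii).

Finally, suppose that some pair has product above $1$. Move each of its two terms to the opposite family, using
$$1-\alpha\zeta^{\pm1}=-\alpha\zeta^{\pm1}(1-\alpha^{-1}\zeta^{\mp1})$$
or its analogue for $\beta$, and discard the monomial prefactors. This changes $g$ by a real constant and each $\Phi_\tau$ by a monomial. So it changes $\mathcal K$ only by a conjugation, a translation of $\gamma$, and a time-dependent translation of $x$. The number of such pairs is finite and decreases at each step. ∎

*Proof of Theorem B(ii).* Fix $\varepsilon>0$, and take $z=1$ in the case of $\rho_n$. If $\varepsilon\le\bar\varrho\le1-\varepsilon$, Theorem A applies. If $\bar\varrho<\varepsilon$, then $0\le\rho_n\le\rho_1\le\varepsilon+C\sqrt r$ by part (i), and $0\le\mathcal D\le\varepsilon$ by Lemma 6.1. If $\bar\varrho>1-\varepsilon$, then both $1-\rho_n$ and $1-\mathcal D$ lie between $0$ and $n(\varepsilon+C\sqrt r+Dr)$. So the upper limit of the supremum is at most $n\varepsilon$, and $\varepsilon$ is arbitrary. The same argument applies to $\rho_n^{\rm shift}$ for $z>0$. ∎

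**Example 6.2.** Take $N=2$ and $H(b[1];\zeta)=H(a[2];\zeta)=e^{\vartheta\zeta}$, with $a[1]$ and $b[2]$ trivial. With $L=\vartheta/(1-t)$ we have $F_1=e^{L(\zeta-1/\zeta)}$ and $F_2=e^{L(\zeta-t/\zeta)}$. These define the poissonized Plancherel measures of mean sizes $L^2$ and $tL^2$. By [BOO], the first has density tending to $\frac1\pi\arccos\frac y2$ as $L\to\infty$ and $x/L\to y\in(-2,2)$.

Fix $t$, and let $\vartheta\to\infty$ with $x/L\to y\in(0,2\sqrt t)$. By (6.1) and (4.7),
$$\rho_1(1,x)\to\frac1\pi\arccos\frac y2,\qquad\rho_1(2,x)\to\frac1\pi\arccos\frac y{2\sqrt t}.$$
For $y=1$ and small $r$, both limits are close to $\frac13$, so $x$ lies in the bulk. Their difference is asymptotic to $r/(2\sqrt3\,\pi)$. As $y\to2\sqrt t$, their difference tends to $\frac1\pi\arccos\sqrt t\sim\sqrt r/\pi$.

Thus no approximation independent of $\tau$ can have uniform error $o(r)$ in the bulk, or $o(\sqrt r)$ everywhere. In particular, Theorem A is false without its condition on $\varrho$.
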